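# Intrinsic Majorana splitting and exact scaling of the phase diagram of the Fibonacci-driven quantum Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the boundary spin dynamics of the Fibonacci-driven quantum Ising chain at weak and at nearly maximal transverse field, with rigorous error bounds. The instability cones of its phase diagram are of two kinds. One kind has no Majorana mode, while the other has two per end and a boundary plateau which we compute exactly. For almost every exchange coupling, the Majorana zero and golden-ratio modes split even in an infinite, integrable chain. The boundary spin then reverses coherently, at an explicit frequency which scales as the 5/2 power of the field. As a result, the Majorana regions shrink with observation time as $t^{-2/5}$, and the phase diagram obeys an asymptotically exact self-similarity transformation.

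*Introduction.—*Majorana end modes preserve the boundary spin of static and periodically driven Ising chains for times which diverge with the chain length [1,2]. Periodic driving can also generate several such modes per end [3], and a resonant drive can be described by a Kitaev chain in a rotating frame [4]. The situation is less clear for quasiperiodic drives, whose frequencies are dense. Edge modes have been studied for smooth multifrequency driving [5] and in many-body localized chains [6]. Work on Fibonacci drives has addressed slow bulk relaxation [7] and, more recently, the delocalization of edge states in two dimensions [8]. Rigorous prethermalization theory gives lower bounds on heating times at high frequency, for sufficiently smooth quasiperiodic drives and for Thue-Morse sequences [9].

Schmid, Peng, Refael, and von Oppen [10] discovered that the Fibonacci-driven Ising chain has a phase diagram which depends on the observation time. Their simulations show regions with Majorana zero modes (MZMs) and Majorana golden-ratio modes (MGMs), cut by a self-similar set of cones. They located the cones from bulk gap closings and obtained the self-similarity rule by inspecting numerical data. They attributed the splitting of the modes to hybridization between the two ends. This leaves open what the boundary spin does inside a cone, and whether the modes survive in a long chain.

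Here, we answer both questions near the lines $g=0$ and $g=1$, where the cones originate. We derive the boundary correlation function itself, and from it the lifetime of the modes and the scaling of the phase diagram. Complete proofs are given in the Supplementary Material (SM).

*Model.—*The circuit of Ref. [10] is $U(t)=U_{w(t)}\cdots U_{w(1)}$, with

$$
U_0=e^{\frac{i\pi J}{2}\sum_{j=1}^{N-1}Z_jZ_{j+1}},\qquad U_1=e^{\frac{i\pi g}{2}\sum_{j=1}^NX_j}. \tag{1}
$$

The driving pattern is $w(t)=\lfloor (t+1)/\Phi\rfloor-\lfloor t/\Phi\rfloor$, where $\Phi=(1+\sqrt5)/2$. It contains $N_1(t)=\lfloor (t+1)/\Phi\rfloor$ field gates up to time $t$. We study

$$
G_1(t)=2^{-N}\mathrm{tr}[Z_1(t)Z_1],\qquad \bar G(t)=\frac1t\sum_{t'=1}^tG_1(t').
$$

The average $\bar G$ is the height of the zero-frequency peak used to map the phase diagram. Throughout, $N>t$, so that the second end plays no role. The exact relation

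$$
G_1(t;1-g,J)=(-1)^{N_1(t)}G_1(t;g,J) \tag{2}
$$

turns every statement about MZMs into one about MGMs. We therefore take $0<g\le 1/2$.

*Two kinds of cones.—*The cones have tips at $J_l=2l\Phi \bmod 2$ with integer $l$ [10]. Fix a tip $J_l\in[0,1)$ and write $J=J_l+\nu g\Phi$, so that the cone is $|\nu|<1$. Define

$$
c=\frac{\sin \pi l\Phi}{\pi l\Phi},\qquad d=\frac{\sin 2\pi l\Phi}{2\pi l\Phi},\qquad L=T-\nu+dD,
$$

with $c=d=1$ for $l=0$. The operators $(Tf)_j=\frac12(f_{j+1}+f_{j-1})$ and $(Df)_j=\frac12(f_{j+1}-f_{j-1})$ act on sequences $f_1,f_2,\dots$ with $f_0=0$. Consider the equations

$$
\dot z=c\,\psi^R_1,\qquad \dot\psi^R=-L^{\mathsf T}\psi^I-c\,z\,e_1,\qquad \dot\psi^I=L\psi^R, \tag{3}
$$

with $z(0)=1$, $\psi^{R,I}(0)=0$, and $e_1=(1,0,\dots)$. They describe a boundary Majorana operator coupled to a Kitaev chain with pairing $d$. Our first result is that, for all $g$ and $t$,

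$$
\big|G_1(t)-z\big(\pi gN_1(t)\big)\big|\le C_{l,\nu}\,g\ln(1/g)\,(1+gt). \tag{4}
$$

For $g^{-1}\ll t\ll [g^{2}\ln(1/g)]^{-1}$, the peak height therefore converges to the time average of $z$. This average is

$$
\mathcal Z=\frac{\Delta}{\Delta+c^2},\qquad \Delta=\frac14\Big[\Big(\nu_*+\sqrt{\nu_*^2-1+d^2}\Big)^2-(1+d)^2\Big], \tag{5}
$$

where $\nu_*=\max(1,|\nu|)$. For $l=0$, it reduces to the familiar Ising plateau $1-(g\Phi/J)^2$ outside the cone.

Outside any cone, Eq. (3) has one zero mode. Inside, the number depends on the sign of $d$, which is the sign of $l$. For $l\ge0$, there is no zero mode and $\mathcal Z=0$. For $l<0$, there are *two* zero modes and

$$
\mathcal Z=\Big[1+\frac{\tan(\pi J_l/2)}{\pi|l|\Phi}\Big]^{-1}. \tag{6}
$$

By equidistribution, each kind makes up half of the tips. The two leading unstable points of Ref. [10] are of different kinds. The plateau vanishes in the cone at $J_2\simeq0.472$, but it equals $0.66$ in the cone at $J_{-1}\simeq0.764$.

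*Intrinsic Majorana splitting.—*A point with $g>0$ and $0<J<1$ lies inside infinitely many cones. To treat them together, we call $J\in(0,1)$ *admissible* if for every $\epsilon>0$ there is a $c_\epsilon>0$ with

$$
\big\|(J+m)/\Phi\big\|_{\mathbb Z}\ge c_\epsilon(1+|m|)^{-1-\epsilon}\quad\text{for all }m\in\mathbb Z. \tag{7}
$$

Here $\|\cdot\|_{\mathbb Z}$ is the distance to the nearest integer. Almost every $J$ is admissible, and so is every rational $J\in(0,1)$.

Our main result is that for admissible $J$, and for all $g$ and $t$,

$$
\boxed{\;\big|G_1(t)-\cos\big(\Omega N_1(t)\big)\big|\le C_J\,g^{1/13}\,\big(1+g^{5/2}t\big)\;} \tag{8}
$$

with the frequency given by

$$
\Omega^2=a(J)\sum_{m=0}^\infty\frac{[\,g^2-\delta_m^2\,]_+}{(J+2m)^3},\qquad a(J)=\frac{16}{\pi}\sin^2\!\frac{\pi J}{2}\,\sin\pi J. \tag{9}
$$

Here $[x]_+=\max(x,0)$, and $\delta_m$ is the distance from $(J+2m)/\Phi$ to the nearest even integer. For every $\epsilon>0$ and small $g$,

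$$
c_J\,g^{5/2}\le\Omega\le C_{J,\epsilon}\,g^{5/2-\epsilon}. \tag{10}
$$

For rational $J$, one may set $\epsilon=0$. Thus Eq. (8) controls a number of full oscillations which diverges as $g\to0$.

The formula has a simple interpretation. The harmonic $q=J+2m$ of the drive is resonant with the bulk band when $\delta_m<g$, which typically requires $|q|\gtrsim1/g$. It couples the boundary spin to the band with relative strength $c\sim1/q$. A golden-rule treatment, as in the theory of almost periodically forced bound states [11], would suggest exponential decay over a time of order $g^{-3}$.

However, the doubled harmonic $2q$ is also present. It pairs the very same band states with strength $d\sim1/q$, and opens a gap much larger than the golden-rule width. The gap binds another Majorana mode *at the same end*. For $d>0$, this mode hybridizes with the original one, with an amplitude proportional to $c\sqrt d\sim q^{-3/2}$. Equation (9) adds these amplitudes in quadrature. The main task in the SM is to show that the dense set of remaining harmonics does not spoil this picture.

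Since $Z_1(t)$ is linear in the Majorana operators, $\|Z_1(t)+Z_1\|^2=2+2G_1(t)$ in operator norm. At a time $t_*$ with $|N_1(t_*)-\pi/\Omega|\le1$, Eq. (8) gives

$$
\|Z_1(t_*)+Z_1\|\le C_J\,g^{1/26}.
$$

The boundary magnetization is thus reversed for every initial state, however long the chain. In particular, any operator which commutes with $U(t_*)$ has normalized trace overlap $O(g^{1/26})$ with $Z_1$. The description of MZMs and MGMs as strong modes [10] therefore holds for $t\ll1/\Omega$ and fails at $t\sim1/\Omega$.

*Self-similar phase diagram.—*Averaging Eq. (8) gives the peak height

$$
\bar G(t)=\frac{\sin(\Omega t/\Phi)}{\Omega t/\Phi}+O\big(g^{1/13}(1+g^{5/2}t)\big). \tag{11}
$$

Let $g_c(t)=\inf\{g:\bar G(t)\le1/2\}$ mark the edge of the MZM region at fixed admissible $J$. As $t\to\infty$, it satisfies $\Omega(g_c)t/\Phi\to1.895\ldots$, the solution of $\sin x=x/2$. Hence

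$$
g_c(t)=t^{-2/5+o(1)}.
$$

The cones which set this boundary have order $m=t^{2/5+o(1)}$. In a long chain, they are far fewer than the number $\propto t$ obtained in Ref. [10] from bulk gap closings.

The self-similarity follows from the arithmetic of Eq. (9). Consider the transformation

$$
g'=\frac g\Phi,\qquad J'=\frac2{\Phi^2}-\frac J\Phi,\qquad t'=\Phi^{5/2}\sqrt{\frac{a(J)}{a(J')}}\;t, \tag{12}
$$

with $t'$ rounded to an integer. It preserves admissibility. As $g\to0$, we find $\bar G(t';g',J')-\bar G(t;g,J)\to0$, uniformly for $t\le g^{-5/2-1/14}$. Apart from the smooth factor involving $a$, resolving the phase diagram more finely by a factor $\Phi$ costs a factor $\Phi^{5/2}$ in time.

*Conclusions.—*The Majorana modes of the Fibonacci-driven Ising chain split intrinsically, without disorder, interactions, or finite-size effects. This splitting determines the scale-dependent phase diagram of a long chain near $g=0$ and $g=1$.

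The results are asymptotic in $g$, and we have not optimized the exponent $1/13$. They do not describe the damping of the oscillations at still later times. They also do not cover the regime $N\ll t$, in which the phase diagrams of Ref. [10] were simulated. An experimental signature of the mechanism is a splitting of the boundary peak which saturates with increasing chain length.

---

# Supplementary Material

## I. Rotating frame

We write $\alpha=1/\Phi$ and $\gamma=\pi g$. After the Jordan-Wigner transformation, $G_1(t)=x_1(t)$, where the real vector $x$ starts from $(1,0,\dots)$ and evolves as follows [10].

- A field gate acts as $e^{\gamma B}$, with $(Bx)_{2j-1}=x_{2j}$ and $(Bx)_{2j}=-x_{2j-1}$.
- An exchange gate fixes $x_1$ and multiplies each $x_{2j}+ix_{2j+1}$ by $e^{-i\pi J}$.

Each gate extends the support by at most one component, so for $N>t$ we may work on the half line. Note that $B^2=-1$. Replacing $g$ by $1-g$ turns $e^{\gamma B}$ into $-e^{-\gamma B}$. The sign change $x\to(x_1,-x_2,-x_3,x_4,x_5,\dots)$ reverses $B$ and preserves the exchange gate. This proves Eq. (2).

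The $n$th field gate occurs at time $\lfloor n\Phi\rfloor$, after $\lfloor n\alpha\rfloor$ exchange gates. Let $\theta$ be the accumulated exchange angle, and set $z=x_1$ and $\varphi_j=e^{i\theta}(x_{2j}+ix_{2j+1})$. In this frame, $\Psi=(z,\varphi)$ obeys

$$
\Psi_n=e^{\gamma A(\theta_n)}\Psi_{n-1},\qquad \theta_n=\pi J\lfloor n\alpha\rfloor,\qquad G_1(t)=z_{N_1(t)},
$$

where

$$
A(\theta)(z,\varphi)=\Big(\mathrm{Re}\,(e^{-i\theta}\varphi_1),\;\; iT\varphi+ie^{2i\theta}D\bar\varphi-e^{i\theta}z\,e_1\Big). \tag{S1}
$$

The operator $A(\theta)$ is real-linear and antisymmetric, and $A(\theta)^2=-1$. We will use

$$
[D,T]=\tfrac12e_1e_1^{\mathsf T},\qquad D^2=T^2-1+\tfrac12e_1e_1^{\mathsf T}. \tag{S2}
$$

We also define $c(q)=\sin(\pi q/2)/(\pi q/2)$, so that $\int_0^1e^{-i\pi qx}dx=c(q)e^{-i\pi q/2}$.

## II. Dynamics near a cone

*Averaging.* Let $q=2l\Phi$ and $J\equiv q+\nu g\Phi \pmod 2$. For $r=1,2$,

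$$
e^{ir\theta_n}=e^{ir\nu\gamma n}\,e^{-i\pi rq\{n\alpha\}}+O(g),
$$

where braces denote the fractional part. We use Koksma's inequality with the discrepancy bound for the golden rotation [12]. It states that the sum of a function of bounded variation over $k$ consecutive points $\{n\alpha\}$ differs from $k$ times its integral by $O(\ln(k+1))$.

Introduce the slow time $s$, and let $A(s)=A(\theta_n)$ for $(n-1)\gamma<s\le n\gamma$. Define $\bar A(s)$ by replacing $e^{ir\theta}$ in Eq. (S1) with $c(rq)e^{ir\vartheta}$, where $\vartheta=\nu s-\pi q/2$. Summation by parts gives

$$
\Big\|\int_I(A-\bar A)\,ds\Big\|=O\big(g\ln(1/g)\big)
$$

on every interval $I$ of length at most one. Both generators are bounded. Integrating Duhamel's formula by parts, their propagators over $I$ therefore differ by the same order. The propagators are orthogonal, so these errors add over successive intervals.

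The substitution $e^{-i\vartheta}\varphi=\psi^R+i\psi^I$ turns the flow of $\bar A$ into Eq. (3), with $c=c(q)$ and $d=c(2q)$. This proves Eq. (4).

*Plateau.* Put $p_\pm=(1\pm d)/2$, so that $(Lf)_j=p_+f_{j+1}-\nu f_j+p_-f_{j-1}$. Extending $f$ by zero to the full line shows that

$$
L^{\mathsf T}L=\mathrm{Toep}(|\ell|^2)-p_+^2e_1e_1^{\mathsf T},\qquad \ell(k)=\cos k-\nu+id\sin k. \tag{S3}
$$

Here $\mathrm{Toep}(F)$ is the half-line Toeplitz operator with symbol $F$. For continuous $F>0$, Szegő's formula [13] reads $[\mathrm{Toep}(F)^{-1}]_{11}=\exp(-\int\frac{dk}{2\pi}\ln F)$. Thus

$$
\big[(\eta^2+L^{\mathsf T}L)^{-1}\big]_{11}=\frac1{\mathcal M(\eta)-p_+^2},\qquad \mathcal M(\eta)=\exp\int_0^{2\pi}\frac{dk}{2\pi}\ln\big(\eta^2+|\ell|^2\big).
$$

Laplace transformation of Eq. (3) then gives

$$
\eta\hat z(\eta)=\frac{\mathcal M(\eta)-p_+^2}{\mathcal M(\eta)-p_+^2+c^2}.
$$

The time average of $z$ exists by the mean ergodic theorem and equals the limit $\eta\to0$. Jensen's formula gives $\mathcal M(0)=\frac14\big(\nu_*+\sqrt{\nu_*^2-1+d^2}\big)^2$, which proves Eq. (5). Equation (6) follows from $\Delta=|d|$ for $d<0$ and $|\nu|<1$.

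*Zero modes.* A static solution of Eq. (3) has $\psi^R_1=0$ and $L\psi^R=0$, hence $\psi^R=0$. With $\psi^I_0:=cz/p_+$, the remaining equation is

$$
p_-\psi^I_{j+1}-\nu\psi^I_j+p_+\psi^I_{j-1}=0,\qquad j\ge1.
$$

Its normalizable solutions correspond to the roots of $p_-x^2-\nu x+p_+$ in the open unit disk. There is one such root for $|\nu|>1$. For $|\nu|<1$, there are none if $d>0$ and two if $d<0$.

## III. Small denominators

From now on, $J$ is admissible. Almost every $J$ has this property by the Borel-Cantelli lemma. Rational $J\in(0,1)$ satisfy Eq. (7) even with $\epsilon=0$, because $\|n\alpha\|_{\mathbb Z}\ge1/(3|n|)$ for $n\neq0$.

It suffices to prove Eq. (8) for small $g$ and $t\le g^{-3}$, since it is otherwise trivial for large $C_J$. We write $F\prec G$, or $F=O_\prec(G)$, if $\|F\|\le C_{J,\epsilon}\,g^{-\epsilon}G$ for every $\epsilon>0$.

Let $M=g^{-6}$ and $\langle m\rangle=1+|m|$. For a label $a=(r,m)\ne(0,0)$ with $|r|\le2$, define

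$$
q_a=rJ+2m,\qquad \delta_a\equiv\alpha q_a\!\!\pmod 2,\qquad \kappa_a=\frac1{\langle m\rangle|\delta_a|},
$$

with $\delta_a\in(-1,1]$. For $r\ne0$, the coefficient $|c(q_a)|$ is bounded above and below by constant multiples of $1/\langle m\rangle$. The basic estimate is

$$
\sum_{|m|\le3M}\kappa_{(r,m)}\prec1. \tag{S4}
$$

To prove it, consider a block $R\le\langle m\rangle<2R$. Its points $\delta_a$ are separated by at least $1/(6R)$. They also satisfy $|\delta_a|\ge c_\epsilon R^{-1-\epsilon}$. For $r=\pm2$ this is Eq. (7), and for $r=\pm1$ it follows by doubling $q_a$. For $r=0$ it follows from the bound on $\|n\alpha\|_{\mathbb Z}$. The $j$th smallest $|\delta_a|$ is therefore at least a constant times $jR^{-1-\epsilon}$. The block contributes $O(R^\epsilon\ln 2R)$, and there are $O(\ln M)$ blocks.

We also need the double sum

$$
\sum_{a,b}\frac1{\langle m_a\rangle\langle m_b\rangle|\delta_b||\delta_{a+b}|}\prec1, \tag{S5}
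$$

taken over $|m_a|,|m_b|\le M$ with $a+b\neq0$ and $|r_a+r_b|\le2$. If $\langle m_a\rangle\ge\langle m_b\rangle$, the summand is at most $2\kappa_b\kappa_{a+b}$. Otherwise, $|\delta_a|\le|\delta_b|+|\delta_{a+b}|$ bounds it by $\kappa_a(\kappa_b+2\kappa_{a+b})$. In both cases, Eq. (S4) applies.

We call a label with $r\neq0$ and $|m|\le M$ *slow* if $|\delta_a|\le5|r|g$, and *fast* otherwise. Equation (S4) implies

$$
\sum_{a\ \mathrm{slow}}\frac1{\langle m_a\rangle}\prec\gamma. \tag{S6}
$$

## IV. Elimination of fast harmonics

This step is a normal-form transformation of the type used in prethermalization theory [9,14]. The discontinuity of the drive is handled by Eqs. (S4) and (S5).

We regard $A(\theta)$ as a real matrix and allow complex linear combinations of matrices. Then $A(\theta)=\sum_{|r|\le2}e^{ir\theta}A^{(r)}$. We set $K=A^{(0)}$, so that $K(z,\varphi)=(0,iT\varphi)$.

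Conjugation by the exchange rotation multiplies $A^{(r)}$ by $e^{ir\theta}$, and we say that $A^{(r)}$ has charge $r$. The rotation has eigenvalues $1$ and $e^{\pm i\theta}$. Hence any operator with charge $|r|>2$ vanishes.

The Fourier series of $e^{-i\pi rJ\{x\}}$, truncated at order $M$, has error $O(1/(M\|x\|_{\mathbb Z}))$. For $n\le g^{-3}$, this gives

$$
A(\theta_n)=K+V_n+O(\gamma^3),\qquad V_n=\sum_{r\ne0,\ |m|\le M}V_ae^{i\omega_an},
$$

with $V_a=c(q_a)e^{-i\pi q_a/2}A^{(r)}$ and $\omega_a=\pi\delta_a$. Put $\sigma=\sin\gamma$ and $E=\cos\gamma+\sigma K$. Since $A^2=-1$, the $n$th gate is $E+\sigma V_n+O(\gamma^4)$. We split $V_n=V_n^{\rm s}+V_n^{\rm f}$ into slow and fast parts. By Eq. (S6), $V_n^{\rm s}\prec\gamma$.

*First order.* For each fast $b$, we solve

$$
Q_bE-e^{-i\omega_b}EQ_b=\sigma V_b.
$$

We have $|1-e^{-i\omega_b}|\ge2|\delta_b|>10g$, while $2\|E-1\|\le2\pi g$. A Neumann series therefore gives a solution with the same charge as $V_b$, and

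$$
\|Q_b\|\le C\gamma\kappa_b,\qquad Q_b=\frac{\sigma V_b}{1-e^{-i\omega_b}}+O\Big(\frac{\gamma^2}{\langle m_b\rangle\delta_b^2}\Big).
$$

Thus $Q_n=\sum_bQ_be^{i\omega_bn}$ satisfies $Q_n\prec\gamma$ and $Q_nE-EQ_{n-1}=\sigma V_n^{\rm f}$.

*Second order.* With sums over fast labels, define

$$
\tilde\Lambda=\sigma\sum_bV_{-b}Q_be^{-i\omega_b},\qquad
Q_n'=\sigma\sum_{a+b\ne0}\frac{V_aQ_be^{-i\omega_b}\,e^{i(\omega_a+\omega_b)n}}{1-e^{-i(\omega_a+\omega_b)}}.
$$

Terms with $|r_a+r_b|>2$ have $V_aQ_b=0$ and are omitted. Equations (S4) and (S5) give $\tilde\Lambda,Q_n'\prec\gamma^2$. By construction, $Q_n'-Q_{n-1}'=\sigma V_n^{\rm f}Q_{n-1}-\tilde\Lambda$. With $\Pi_n=1+Q_n+Q_n'$, multiplying out yields

$$
(E+\sigma V_n)\Pi_{n-1}=\Pi_n\big(E+\sigma V_n^{\rm s}+\tilde\Lambda\big)+O_\prec(\gamma^3). \tag{S7}
$$

*The static term.* Using $(e^{i\omega}-1)^{-1}=-\frac12-\frac i2\cot\frac\omega2$ and $\sum_b\kappa_b^2\prec1$, we find

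$$
\tilde\Lambda=-\frac{\gamma^2}2\sum_bV_{-b}V_b+\gamma^2\Lambda+O_\prec(\gamma^3),\qquad \Lambda=-\frac i2\sum_b\cot\frac{\omega_b}2\,V_{-b}V_b.
$$

By Parseval's identity and Eq. (S6), the first sum equals $\sum_{r\ne0}A^{(-r)}A^{(r)}+O_\prec(\gamma^2)$. Averaging $A(\theta)^2=-1$ over $\theta$ shows that $\sum_{r\ne0}A^{(-r)}A^{(r)}=-1-K^2$.

Pairing $b$ with $-b$ shows that $\Lambda$ is a real linear combination of two commutators, with coefficients $\prec1$. These are the commutators of the $\cos r\theta$ and $\sin r\theta$ parts of Eq. (S1). For $r=1$ and $r=2$, they map $(z,\varphi)$ to $(0,i\varphi_1e_1)$ and $(0,-2iD^2\varphi)$, respectively. By Eq. (S2),

$$
\Lambda(z,\varphi)=\big(0,\;i[\beta(T^2-1)+\beta'e_1e_1^{\mathsf T}]\varphi\big),\qquad \beta,\beta'\in\mathbb R,\quad \beta,\beta'\prec1.
$$

The bracket on the right of Eq. (S7) is therefore

$$
1+\gamma(K+V_n^{\rm s}+\gamma\Lambda)+\tfrac12\gamma^2K^2+O_\prec(\gamma^3).
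$$

*Slow equation.* For slow labels, set $\nu_a=\delta_a/g$ and $\vartheta_a(s)=\nu_as-\pi q_a/2$. Define

$$
u_r(s)=\sum_{a=(r,m)\ \mathrm{slow}}c(q_a)e^{i\vartheta_a(s)},\qquad r=1,2.
$$

Both $u_r$ and $\dot u_r$ are $\prec\gamma$. Up to $O_\prec(\gamma^3)$, the bracket above is thus the propagator from $s=(n-1)\gamma$ to $s=n\gamma$ of

$$
\begin{aligned}
\dot z&=\mathrm{Re}(\bar u_1\varphi_1),\\
\dot\varphi&=i\big[T+\gamma\beta(T^2-1)+\gamma\beta'e_1e_1^{\mathsf T}\big]\varphi+iu_2D\bar\varphi-u_1z\,e_1 .
\end{aligned} \tag{S8}
$$

This flow conserves the norm, as do the exact gates, so the errors in Eq. (S7) add. For the solution starting from $(1,0)$, we obtain

$$
|z_n-z(n\gamma)|\prec\gamma+n\gamma^3. \tag{S9}
$$

## V. Majorana modes bound by a resonance

Set $P=\gamma^{-1/6}$. Let $\mathcal R$ be the set of slow labels $(1,m)$ with $\langle m\rangle\le P/g$. Their $\delta_a$ are separated by at least $g/(3P)$, so $|\mathcal R|=O(P)$.

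Fix $a\in\mathcal R$, and drop the label where no confusion can arise. Put

$$
c=c(q_a),\qquad d=c(2q_a),\qquad \tilde\nu=\nu_a+\gamma\beta(1-\nu_a^2),\qquad L=T-\tilde\nu+dD.
$$

Then $C^{-1}\gamma/P\le|d|\prec\gamma$. We show that there is a decomposition into real vectors

$$
e_1=\chi_1\chi+L^{\mathsf T}\xi+\zeta, \tag{S10}
$$

where $\chi$ is a unit vector in $\ker L$, or zero if the kernel is trivial, and

$$
\chi_1^2=\frac{4[d]_+[1-\tilde\nu^2]_+}{(1+d)^2},\qquad \|L^{\mathsf T}\xi\|\le1,\qquad \|\xi\|\prec\frac{P^{3/2}}{\gamma^{1/2}},\qquad \|\zeta\|\prec\frac{\gamma^{1/2}}{P^{1/2}}. \tag{S11}
$$

*Kernel.* A solution of $L\chi=0$ has the generating function $p_+\chi_1/(p_+-\tilde\nu x+p_-x^2)$. It is normalizable exactly when $d>0$ and $|\tilde\nu|<1$. Multiplying the recurrence by $\chi_j$ and summing gives $\sum_j\chi_j\chi_{j+1}=\tilde\nu$. Squaring $p_+\chi_{j+1}=\tilde\nu\chi_j-p_-\chi_{j-1}$ and summing then gives $p_+^2\chi_1^2=d(1-\tilde\nu^2)$, as claimed.

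*Spectral weight.* Let $|L|=(L^{\mathsf T}L)^{1/2}$. Define $f=1_{[0,x]}(|L|)e_1$ and $\mu(x)=\|f\|^2=f_1$. With $\rho=x+|d|$, we have $\|(T-\tilde\nu)f\|\le\rho\|f\|$.

For $\varpi=\tilde\nu+i\rho$, the boundary resolvent of $T$ is

$$
F=[(T-\varpi)^{-1}]_{11}=2\big(\sqrt{\varpi^2-1}-\varpi\big),\qquad |F|\le2.
$$

The Cauchy-Schwarz inequality gives

$$
\mu\le\|(T-\varpi)^{-1}e_1\|\,\|(T-\bar\varpi)f\|\le(\mathrm{Im}F/\rho)^{1/2}\,\sqrt2\,\rho\,\mu^{1/2}.
$$

Therefore

$$
\mu(x)\le4\rho\,\min\big(1,|\varpi^2-1|^{1/2}\big). \tag{S12}
$$

Now take $\eta=|d|/(2P)$, and define

$$
\zeta=1_{(0,\eta]}(|L|)e_1,\qquad \xi=L|L|^{-2}1_{(\eta,\infty)}(|L|)e_1.
$$

Then Eq. (S10) holds, and $\|L^{\mathsf T}\xi\|\le1$. Equation (S12) gives

$$
\|\xi\|^2\le2\int_\eta^\infty\mu(x)\,x^{-3}dx\le\frac{32P^2}{|d|},
$$

which is the required bound on $\xi$.

*The remainder $\zeta$.* There are three cases.

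1. If $\big||\tilde\nu|-1\big|<P^{-2}$, Eq. (S12) gives $\|\zeta\|^2\le\mu(\eta)\prec\gamma/P$.
2. If $|\tilde\nu|\ge1+P^{-2}$, then $|f\cdot Lf|=|f\cdot(T-\tilde\nu)f|\ge P^{-2}\|f\|^2$ for all real $f$. Thus $|L|>\eta$ and $\zeta=0$.
3. If $|\tilde\nu|\le1-P^{-2}$, then at each $k$ either $|\cos k-\tilde\nu|\ge1/(2P^2)$ or $\sin^2k\ge1/(2P^2)$. Hence $\min|\ell|>\eta$. By Eq. (S3), the spectral subspace of $|L|$ below $\min|\ell|$ has dimension at most one. For $d>0$, it is the kernel. For $d<0$, the same argument applies to $L^{\mathsf T}$, which has the same nonzero singular values. In both situations, $\zeta=0$.

This proves Eq. (S11).

## VI. Hybridization dynamics

We now solve Eq. (S8) on an interval $[0,\tau]$ with $\tau\ge\gamma^{-3/2}$.

*The bulk amplitude at the boundary is small.* The spectral density of $T$ at the first site is $\frac2\pi\sqrt{1-x^2}\le\frac2\pi$. Plancherel's theorem then gives the Kato smoothing estimate [15]

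$$
\int_{-\infty}^\infty|(e^{iTs}f)_1|^2ds\le4\|f\|^2.
$$

By Eq. (S8), $\dot\varphi-iT\varphi\prec\gamma$. Duhamel's formula and Minkowski's inequality thus give $\int_I|\varphi_1|^2ds\prec1$ on every interval of length $1/\gamma$. Summing over intervals,

$$
\int_0^\tau|\varphi_1|^2ds\prec\gamma\tau,\qquad \int_0^\tau|\varphi_1|\,ds\prec\gamma^{1/2}\tau. \tag{S13}
$$

*High-order resonances.* Let $u_{\rm tail}$ be the part of $u_1$ with labels outside $\mathcal R$. In $\int_0^\tau|u_{\rm tail}|^2ds$, the diagonal terms are $\prec\tau\gamma^2/P$ by Eq. (S6). The off-diagonal terms are bounded by

$$
Cg\sum_{m\neq m'\ \mathrm{slow}}\frac1{\langle m\rangle\langle m'\rangle|\delta_{(0,m-m')}|}\prec\gamma^2.
$$

Here we used $\langle m-m'\rangle\le2\max(\langle m\rangle,\langle m'\rangle)$ together with Eqs. (S4) and (S6). With Eq. (S13), we obtain

$$
\int_0^\tau|u_{\rm tail}\,\varphi_1|\,ds\prec\gamma^{3/2}P^{-1/2}\tau. \tag{S14}
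$$

*The frame of one resonance.* Fix $a=(1,m)\in\mathcal R$ and write $\psi=e^{-i\vartheta_a}\varphi=\psi^R+i\psi^I$. The label $2a$ is also slow, with $\vartheta_{2a}=2\vartheta_a$. Set

$$
\tilde u_1=u_1e^{-i\vartheta_a}-c,\qquad \tilde u_2=u_2e^{-2i\vartheta_a}-d.
$$

The frequencies in $\tilde u_r$ are $\delta_{(0,k)}/g$, with $k=m'-rm\ne0$ and $(r,m')$ slow. Equation (S6) gives $1/g\prec\langle m'\rangle$, and hence $\langle k\rangle\prec P\langle m'\rangle$. By Eq. (S4), the primitives satisfy

$$
I_r(s)=\int_0^s\tilde u_r\,ds'\prec\gamma P.
$$

Writing $\nu=\nu_a$, Eq. (S8) becomes

$$
\dot\psi=iL\psi^R-L^{\mathsf T}\psi^I-(c+\tilde u_1)z\,e_1+i\tilde u_2D\bar\psi+i\gamma\beta(T^2-\nu^2)\psi+i\gamma\beta'\psi_1e_1. \tag{S15}
$$

For a fixed real vector $f$, define

$$
\mathcal E_f(s)=\|(T-\nu)f\|+\gamma\|f\|+|f_1|\,|\varphi_1(s)|.
$$

The last two terms of Eq. (S15) contribute $O_\prec(\gamma\mathcal E_f)$ to $f\cdot\dot\psi$. Moreover, $\dot\psi=i(T-\nu)\psi+O_\prec(\gamma)$. Commuting $D$ through $T$ with Eq. (S2) therefore gives

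$$
\frac d{ds}(f\cdot D\bar\psi)\prec\mathcal E_f.
$$

We also have $\dot z\prec\gamma$. The terms containing $\tilde u_r$ can now be integrated by parts. With $b_f=I_1zf_1-iI_2\,f\cdot D\bar\psi$, which obeys $b_f\prec\gamma P\|f\|$, we find

$$
\frac d{ds}\big(f\cdot\psi+b_f\big)=i(L^{\mathsf T}f)\cdot\psi^R-(Lf)\cdot\psi^I-czf_1+O_\prec(\gamma P\mathcal E_f). \tag{S16}
$$

*Closed equations.* Define $y_a=\chi\cdot\psi^R$ and $\lambda_a=c\chi_1$. Since $\|(T-\nu)\chi\|\prec\gamma$ and $\chi_1\prec\gamma^{1/2}$, Eq. (S13) gives $\int_0^\tau\mathcal E_\chi\,ds\prec\gamma\tau$. The real part of Eq. (S16) with $f=\chi$ reads

$$
\frac d{ds}\big(y_a+\mathrm{Re}\,b_\chi\big)=-\lambda_az+R_a,\qquad \int_0^\tau|R_a|\,ds\prec\gamma^2P\tau. \tag{S17}
$$

Similarly, Eqs. (S11) and (S13) give $\int_0^\tau\mathcal E_\xi\,ds\prec P^{3/2}\tau$. We combine the imaginary part of Eq. (S16) for $f=\xi$ with Eq. (S10):

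$$
\psi_1^R=\chi_1y_a+\frac d{ds}\big(\xi\cdot\psi^I+\mathrm{Im}\,b_\xi\big)+\zeta\cdot\psi^R+O_\prec(\gamma P\mathcal E_\xi).
$$

Insert this into

$$
\dot z=\sum_{a\in\mathcal R}c(q_a)\,\psi^R_{a,1}+\mathrm{Re}(\bar u_{\rm tail}\varphi_1).
$$

Using $\sum_{\mathcal R}|c(q_a)|\prec\gamma$ and Eqs. (S11) and (S14), we obtain

$$
\frac d{ds}(z+b_0)=\sum_{a\in\mathcal R}\lambda_ay_a+R_0, \tag{S18}
$$

where

$$
b_0\prec\gamma^{1/2}P^{3/2}=\gamma^{1/4},\qquad \int_0^\tau|R_0|\,ds\prec\big(\gamma^{3/2}P^{-1/2}+\gamma^2P^{5/2}\big)\tau\prec\gamma^{19/12}\tau.
$$

Summed over the $O(P)$ resonances, the corrections in Eq. (S17) obey the same two bounds. The vector $\mathbf y=(z,(y_a))$ thus satisfies

$$
\frac d{ds}(\mathbf y+\mathbf b)=\mathcal A\mathbf y+\mathbf R,\qquad \mathbf b\prec\gamma^{1/4},\qquad \int_0^\tau\|\mathbf R\|\,ds\prec\gamma^{19/12}\tau.
$$

The constant antisymmetric matrix $\mathcal A$ generates a rotation in a single plane. Its angular frequency is $\lambda=(\sum_a\lambda_a^2)^{1/2}\prec\gamma^{3/2}$. Since $\mathbf y(0)=(1,0,\dots)$, variation of constants gives

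$$
|z(s)-\cos\lambda s|\prec\gamma^{1/4}(1+\lambda\tau)+\gamma^{19/12}\tau\prec\gamma^{19/12}\tau,\qquad 0\le s\le\tau. \tag{S19}
$$

*The frequency.* For $q=J+2m$,

$$
c^2=\frac{4\sin^2(\pi J/2)}{\pi^2q^2},\qquad d=\frac{\sin\pi J}{\pi q}.
$$

In particular, $d>0$ exactly when $m\ge0$. Equation (9) therefore states that $\Omega/\gamma$ is the Euclidean norm of the sequence $2|c|\big([d]_+[1-\nu^2]_+\big)^{1/2}$.

On $\mathcal R$, this sequence differs from $|\lambda_a|$ by $O_\prec(\gamma|c|)$, because $d\prec\gamma$ and $\tilde\nu-\nu\prec\gamma$. These differences sum to $O_\prec(\gamma^2)$. Outside $\mathcal R$, Eq. (S6) bounds its squared norm by $O_\prec(\gamma^3/P^2)+O(M^{-2})$. Hence

$$
|\lambda-\Omega/\gamma|\prec\gamma^{5/3}.
$$

Finally, take $n=N_1(t)$ and $\tau=\max(n\gamma,\gamma^{-3/2})$. Equations (S9) and (S19) give

$$
|G_1(t)-\cos\Omega n|\prec\gamma^{1/12}\big(1+\gamma^{5/2}n\big),
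$$

which proves Eq. (8).

## VII. Scaling and self-similarity

*Size of $\Omega$.* The upper bound in Eq. (10) follows from Eq. (S6). For rational $J$, the contributing values of $m$ are at least $1/(Cg)$ and are separated by at least $1/(Cg)$. The sum in Eq. (9) is then $O(g^5)$.

For the lower bound, choose a Fibonacci number $F\in[8/g,16/g]$. The points $m\alpha \bmod 1$ with $0\le m<F$ lie within $1/F$ of distinct multiples of $1/F$. One of them therefore has $\delta_m\le4/F\le g/2$. This term alone gives $\Omega^2\ge c_J^2g^5$.

*Phase boundary.* Equation (11) follows from Eq. (8), using $N_1(t)=t/\Phi+O(1)$ and $\Omega=O(g)$. The function $\Omega(g)$ is continuous and increasing. Whenever $\Omega t$ is bounded, so is $g^{5/2}t$, and the error in Eq. (11) vanishes as $t\to\infty$. This gives the stated asymptotics of $g_c$.

By Eq. (S6), no term with $m<g^{-1+\epsilon}$ contributes to Eq. (9) for small $g$. Terms with $m>g^{-1-\epsilon}$ are negligible compared with the lower bound. The relevant orders are thus $m=g^{-1+o(1)}$.

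*Self-similarity.* Label the terms of Eq. (9) by integer pairs $(m,k)$, with signed detuning $\delta=(J+2m)\alpha-2k$. Let $J'=4-2\Phi-\alpha J$, which is the value in Eq. (12) and lies in $(0,1)$. The map

$$
(m',k')=(m+k-2,\;m-1)
$$

is a bijection of $\mathbb Z^2$. Using $\alpha^2=1-\alpha$, one finds

$$
\delta'=(J'+2m')\alpha-2k'=-\alpha\,\delta.
$$

The pairs which are resonant at $(g,J)$ therefore correspond exactly to those resonant at $(g/\Phi,J')$. Each numerator in Eq. (9) is multiplied by $\Phi^{-2}$.

For these pairs, $m'=\Phi m+O(1)$, and the smallest $|m|$ diverges as $g\to0$. Thus $m$ and $m'$ have the same sign, and each denominator is multiplied by $\Phi^3(1+o(1))$, uniformly in $m$. It follows that

$$
\lim_{g\to0}\frac{\Omega^2(g/\Phi,J')}{\Omega^2(g,J)}=\Phi^{-5}\,\frac{a(J')}{a(J)}.
$$

In the same way, the identity

$$
(J'+m+k-4)\alpha-(m-2)=-\alpha\big[(J+m)\alpha-k\big]
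$$

shows that $J'$ is admissible. Since $x\,\frac d{dx}\frac{\sin x}{x}$ is bounded, Eq. (11) now gives the uniform convergence stated below Eq. (12).
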